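\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[Floquet isospectrality and partial averages]
{Floquet isospectrality and separability via partial averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Floquet isospectrality, discrete periodic Schr\"odinger operator,
separable potential, partial average, triangular lattice.}
\thanks{{\em 2020 Mathematics Subject Classification.}
Primary: 47B36. Secondary: 35P05, 35J10.}

\begin{document}

\begin{abstract}
Let $V$ and $Y$ be Floquet isospectral potentials on $\Z^d$ with arbitrary
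periods $q_1,\dots,q_d$. We give a short proof of two theorems of Liu:
\begin{enumerate}
\item for real potentials, separability of $Y$ forces separability of $V$;
\item for separable complex potentials, corresponding components are Floquet
isospectral up to additive constants.
\end{enumerate}
Both are deduced from one fact, which is read off from the leading coefficient
of a determinant: averaging over a variable preserves Floquet isospectrality.
The same computation gives the analogue of (1) on the triangular lattice.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix positive integers $q_1,\dots,q_d$, and put
$\Gamma=q_1\Z\oplus\cdots\oplus q_d\Z$ and $Q=q_1\cdots q_d$. A $\Gamma$-periodic
potential $V:\Z^d\to\C$ defines the discrete Schr\"odinger operator $\Delta+V$,
where
\[
(\Delta u)(n)=\sum_{j=1}^d\bigl(u(n+\e_j)+u(n-\e_j)\bigr)
\]
and $\e_1,\dots,\e_d$ are the coordinate vectors. For $k\in\R^d$, let $D_V(k)$ be
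the restriction of $\Delta+V$ to the $Q$-dimensional space of functions with
\begin{equation}\label{bc}
u(n+q_j\e_j)=e^{2\pi i k_j}u(n),\qquad n\in\Z^d,\quad j=1,\dots,d.
\end{equation}
Potentials $V$ and $Y$ are \emph{Floquet isospectral}, written $V\sim Y$, when
$D_V(k)$ and $D_Y(k)$ have the same eigenvalues, with algebraic multiplicities,
for every $k\in\R^d$. We write $[V]$ for the mean of $V$ over a period cell.

Let $d=d_1+\cdots+d_r$ with $r\geq2$, and cut $n\in\Z^d$ into consecutive blocks
$\tilde n_j\in\Z^{d_j}$. The potential $V$ is \emph{$(d_1,\dots,d_r)$ separable}
if it has the form
\[
V(n)=V_1(\tilde n_1)+\cdots+V_r(\tilde n_r),
\]
abbreviated $V=\bigoplus_{j=1}^rV_j$. Each $V_j$ differs by a constant from a
slice of $V$, so it is periodic with the periods of its block.

Does the Floquet spectrum detect separability, and does it determine the Floquet
spectra of the components? These questions originate in the work of Eskin,
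Ralston and Trubowitz \cite{ERT1,ERT2} and of Gordon and Kappeler \cite{GK} on
continuous operators; see the survey \cite{Ku}. On $\Z^d$, Kappeler \cite{Ka}
answered both for equal periods and $d_1=\cdots=d_r=1$. Liu \cite{LiuFermi}
treated pairwise coprime periods and $d\geq3$ under the weaker hypothesis of Fermi
isospectrality, and Chu, Lyu and Yang \cite{CLY} have weakened that hypothesis
further. For arbitrary periods and blocks, the questions were settled by Liu
\cite[Theorems 1.4--1.6]{Liu} as follows.

\begin{theorem}\label{thmsep}
Let $V\sim Y$ be real $\Gamma$-periodic potentials. If $Y$ is $(d_1,\dots,d_r)$
separable, then so is $V$.
\end{theorem}

\begin{theorem}\label{thmcomp}
Let $V=\bigoplus_{j=1}^rV_j$ and $Y=\bigoplus_{j=1}^rY_j$ be complex
$\Gamma$-periodic potentials, both $(d_1,\dots,d_r)$ separable. If $V\sim Y$, then
$V_j-[V_j]\sim Y_j-[Y_j]$ for $j=1,\dots,r$.
\end{theorem}

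In combination: a real potential that is Floquet isospectral to a real
$\bigoplus_jY_j$ is of the form $\bigoplus_jV_j$, with $V_j\sim Y_j$ up to
constants.

The purpose of this note is to derive both theorems from one statement, in which
the potentials need be neither real nor separable.

\begin{theorem}\label{thmavg}
Let $d\geq2$, and let $V\sim Y$ be complex $\Gamma$-periodic potentials. Average
both over a period of the same variable $n_j$. The resulting potentials on
$\Z^{d-1}$ are Floquet isospectral.
\end{theorem}

Theorem \ref{thmcomp} follows because the components of a separable potential are,
up to constants, its partial averages. Theorem \ref{thmsep} follows because
$\tr D_V(0)^2$ determines the $\ell^2$ norm of a real potential, and the norms of
$V$ and of its partial averages decide whether $V$ is separable.

Two ideas are taken from \cite{Liu}. One is to detect separability by comparing
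these norms. The other is to send $\lambda$ and some Floquet multipliers to
infinity together in $\det(D_V(k)-\lambda I)$; this is how Theorem \ref{thmcomp}
is proved in \cite[Section 4]{Liu}, for potentials already known to be separable.
The norms are obtained there by a different and longer route: a second order
expansion of the determinant in the Fourier basis, an identity between rational
functions of $d+1$ variables, and an analysis of its double poles
\cite[Lemma 3.2, Theorem 3.3 and the Appendix]{Liu}. Our observation is that the
limit at infinity can be computed without separability. That whole route then
becomes unnecessary, as does the Fourier description of separable functions.

The phenomenon in Theorem \ref{thmavg} is classical. For continuous operators,
the passage to averaged (``reduced'') potentials is due to Eskin, Ralston and
Trubowitz \cite{ERT1,ERT2}, and averaged potentials appear at infinity in the
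compactifications of Fermi surfaces in \cite{BKT,Ba}. The traces we use are the
simplest of the polynomial spectral invariants studied in \cite{Ka,Sa}. None of
these results is needed below.

Section \ref{S2} sets up the Floquet matrix and records two facts of linear
algebra. Section \ref{S3} proves Theorem \ref{thmavg}, and Section \ref{S4} deduces
Theorems \ref{thmsep} and \ref{thmcomp}. Section \ref{S5}, which is not needed for
these theorems, treats the triangular lattice.

\section{Basics}\label{S2}

Identify $\Gamma$-periodic functions with elements of $\ell^2(\Z^d/\Gamma)$. On this
space the shifts $(T_jv)(n)=v(n+\e_j)$ are commuting unitary operators. For
$z\in(\C\setminus\{0\})^d$ and $\lambda\in\C$, set
\[
H_V(z)=\sum_{j=1}^d\bigl(z_jT_j+z_j^{-1}T_j^{-1}\bigr)+V,
\qquad P_V(z,\lambda)=\det\bigl(H_V(z)-\lambda I\bigr).
\]

\begin{proposition}\label{prop}
$V\sim Y$ if and only if $P_V\equiv P_Y$.
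\end{proposition}

\begin{proof}
Let $z_j=e^{2\pi ik_j/q_j}$. The substitution $u(n)=z_1^{n_1}\cdots z_d^{n_d}v(n)$
turns \eqref{bc} into periodicity of $v$, and $D_V(k)$ into $H_V(z)$. So $V\sim Y$
means that $P_V=P_Y$ for $|z_1|=\cdots=|z_d|=1$ and all $\lambda$. A Laurent
polynomial in $z$ is determined by its values on this torus.
\end{proof}

\begin{lemma}\label{letrace}
If $V\sim Y$, then $[V]=[Y]$ and $[V^2]=[Y^2]$.
\end{lemma}

\begin{proof}
Write $D_V(0)=L+V$, where $L$ is $\Delta$ acting on periodic functions. Since $L$
commutes with the shifts, its diagonal entries all equal one number $a$. Hence
\[
\tr D_V(0)=Qa+Q[V],\qquad \tr D_V(0)^2=\tr L^2+2aQ[V]+Q[V^2],
\]
and both traces are determined by the eigenvalues.
\end{proof}

The next lemma is the determinant form of standard first order perturbation theory
for a multiple eigenvalue.

\begin{lemma}\label{ledet}
Let $A$ be a normal operator of rank $m$ on a finite-dimensional Hilbert space, and
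let $c\neq0$ be the product of its nonzero eigenvalues ($c=1$ if $A=0$). Let $E$ be
the orthogonal projection onto $K=\ker A$. If $B_t\to B$ as $t\to\infty$, then
\[
\lim_{t\to\infty}t^{-m}\det(tA+B_t)=c\,\det(EB|_K).
\]
\end{lemma}

\begin{proof}
Relative to $K\oplus K^\perp$ we have $A=0\oplus A'$ with $\det A'=c$. Divide the
last $m$ rows of $tA+B_t$ by $t$. The resulting matrix tends to
$\left(\begin{smallmatrix}EB|_K&*\\0&A'\end{smallmatrix}\right)$.
\end{proof}

\section{Proof of Theorem \ref{thmavg}}\label{S3}

\begin{proof}[\bf Proof of Theorem \ref{thmavg}]
We may assume that the variable is $n_1$. The operator $A=T_1-I$ is normal. Its
kernel $K$ consists of the functions independent of $n_1$, that is, the periodic
functions on $\Z^{d-1}$, and the projection $E$ onto $K$ is the average over $n_1$.
Fix $\lambda$ and $z'=(z_2,\dots,z_d)$. Then
\[
H_V(t,z')-(t+\lambda)I=tA+B+t^{-1}T_1^{-1},
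\]
where
\[
B=\sum_{j=2}^d\bigl(z_jT_j+z_j^{-1}T_j^{-1}\bigr)+V-\lambda I.
\]
The shifts preserve $K$, and $E(Vv)=(EV)v$ for $v\in K$. Therefore $EB|_K$ is the
$(d-1)$-dimensional Floquet matrix $H_{EV}(z')-\lambda I$, and Lemma \ref{ledet}
gives
\[
\lim_{t\to\infty}t^{-m}P_V(t,z',t+\lambda)=c\,P_{EV}(z',\lambda).
\]
Here $m$ and $c\neq0$ do not depend on $V$. So $P_V\equiv P_Y$ implies
$P_{EV}\equiv P_{EY}$, and Proposition \ref{prop} finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thmsep} and \ref{thmcomp}}\label{S4}

Let $V\sim Y$. By Lemma \ref{letrace} the two potentials have the same mean.
Subtracting it from both, we assume $[V]=[Y]=0$.

For a $\Gamma$-periodic function $F$, let $F^{(j)}$ be its average over all variables
outside the $j$-th block. This is a function of $\tilde n_j$, which we also regard
as a function on $\Z^d$. Applying Theorem \ref{thmavg} to one variable after
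another, we get
\begin{equation}\label{blocks}
V^{(j)}\sim Y^{(j)}\quad\text{on }\Z^{d_j},\qquad j=1,\dots,r.
\end{equation}
If $F=\bigoplus_jF_j$ has mean zero, then $\sum_j[F_j]=0$, and so
\begin{equation}\label{components}
F^{(j)}=F_j-[F_j],\qquad F=\sum_{j=1}^rF^{(j)}.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thmcomp}]
Insert the first formula of \eqref{components} into \eqref{blocks}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmsep}]
Let $F$ be any $\Gamma$-periodic function of mean zero. Averaging first over the
variables outside the $j$-th block gives $[FF^{(j)}]=[(F^{(j)})^2]$. For $i\neq j$,
the functions $F^{(i)}$ and $F^{(j)}$ depend on disjoint sets of variables, so
$[F^{(i)}F^{(j)}]=[F]^2=0$. Expanding the square, we obtain
\begin{equation}\label{pyth}
\Bigl[\Bigl(F-\sum_{j=1}^rF^{(j)}\Bigr)^2\Bigr]
=[F^2]-\sum_{j=1}^r\bigl[(F^{(j)})^2\bigr].
\end{equation}
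By Lemma \ref{letrace}, applied to $V\sim Y$ and to each pair in \eqref{blocks}, the
right side is the same for $F=V$ and $F=Y$. For $F=Y$ the left side is zero, by
\eqref{components}. Hence it is zero for $F=V$. As $V$ is real, this means
$V=\sum_jV^{(j)}$, so $V$ is $(d_1,\dots,d_r)$ separable.
\end{proof}

\section{The triangular lattice}\label{S5}

Let $d=2$. The Laplacian of the triangular lattice is
\[
(\Delta_{\rm Tri}u)(n)=(\Delta u)(n)+u(n+\e_1-\e_2)+u(n-\e_1+\e_2),
\]
and Floquet isospectrality for $\Delta_{\rm Tri}$ is defined through \eqref{bc} as
before. Lemma \ref{ledet} also yields \cite[Theorem 5.1]{Liu}.

\begin{theorem}\label{thmtri}
Let $V$ and $Y$ be real $\Gamma$-periodic potentials on $\Z^2$ for which
$\Delta_{\rm Tri}+V$ and $\Delta_{\rm Tri}+Y$ are Floquet isospectral. If $Y$ is
$(1,1)$ separable, then so is $V$.
\end{theorem}

\begin{proof}
The Floquet matrix is now
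\[
H^{\rm Tri}_V(z)=H_V(z)+z_1z_2^{-1}T_1T_2^{-1}+z_1^{-1}z_2T_1^{-1}T_2.
\]
Proposition \ref{prop} and Lemma \ref{letrace} hold for it with the same proofs, and
we again assume $[V]=[Y]=0$. At $z=(-1,t)$,
\[
H^{\rm Tri}_V(-1,t)=t\,T_2(I-T_1^{-1})+\bigl(V-T_1-T_1^{-1}\bigr)
+t^{-1}T_2^{-1}(I-T_1).
\]
The operator $A=T_2(I-T_1^{-1})$ is normal, and its kernel $K$ again consists of the
functions independent of $n_1$. Since $T_1=I$ on $K$, Lemma \ref{ledet} gives
\[
\lim_{t\to\infty}t^{-m}\det\bigl(H^{\rm Tri}_V(-1,t)-\lambda I\bigr)
=c\prod_{n_2=0}^{q_2-1}\bigl(V^{(2)}(n_2)-2-\lambda\bigr),
\]
with $m$ and $c\neq0$ independent of $V$. Thus $V^{(2)}$ and $Y^{(2)}$ take the same
values on a period, counted with multiplicity. Exchanging $n_1$ and $n_2$ preserves
$\Delta_{\rm Tri}$, so the same is true of $V^{(1)}$ and $Y^{(1)}$. Together with
$[V^2]=[Y^2]$, this shows that the right side of \eqref{pyth} is the same for $V$ and
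$Y$. It vanishes for $Y$, and therefore $V=V^{(1)}+V^{(2)}$.
\end{proof}

\end{document}
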